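\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lthe}{Theorem}
\newtheorem{lpro}{Proposition}
\newtheorem{llem}{Lemma}
\newtheorem{lcor}{Corollary}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\K}{\mathbb K^{\mathrm{GP}}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\one}{\mathbf 1}
\newcommand{\dP}{\mathrm d_{\mathrm P}}
\newcommand{\dGP}{\mathrm d_{\mathrm{GP}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Dir}{Dir}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Bet}{Beta}

\title{All the fixed points of gluing equations for random metric spaces, and their domains of attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the distributional equations obtained by gluing rescaled copies of a random measured metric space along a tree, possibly through random blocks. Iziquel proved that a contraction condition and a first moment condition yield exactly one solution of integrable height. We show, with no hypothesis on the parameters, that the solutions are in bijection with the fixed points of a one-dimensional smoothing transform, and that the iterates of a law converge if and only if the height of a random point does. Under a mild condition, true for every structural tree of finite height, we deduce a necessary and sufficient moment criterion for existence, the list of all solutions, and their exact domains of attraction. When the blocks carry length, there is either no solution or a continuum of them, of which at most one is bounded. We also give a sharp criterion for compactness. The results apply to the stable trees and looptrees, and cover the equations without blocks as well.
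\end{abstract}

\section{Introduction}

The Brownian Continuum Random Tree (CRT) of Aldous \cite{Al91}, the stable trees of Duquesne and Le Gall \cite{DLG} and the stable looptrees of Curien and Kortchemski \cite{CK} have a common feature: when cut in a suitable way, they fall into independent rescaled copies of themselves. Their laws therefore solve equations
\begin{equation}\label{fix}
\aleph=\phi(\aleph),
\end{equation}
where $\phi(\aleph)$ is the law of a space glued from independent spaces of law $\aleph$. Albenque and Goldschmidt \cite{AG} showed that one such equation characterizes the Brownian CRT. Broutin and Sulzbach \cite{BS}, Rembart and Winkel \cite{RW}, and Chee, Rembart and Winkel \cite{CRW} treated wider classes of real trees.

Iziquel \cite{Iz} introduced a general framework in which countably many copies are glued onto random blocks, which may contain loops. The main theorem of \cite{Iz} assumes that the blocks add some length, that this length is integrable, and that the gluing contracts mean heights. It states that exactly one solution of \eqref{fix} gives an integrable height to a random point. This solution attracts every law with the same integrability. Three questions remain. When does \eqref{fix} have a solution at all? Are there other solutions? From which initial laws do the iterates of $\phi$ converge? In addition, the equations of \cite{AG,BS,CRW} are excluded by these assumptions, and a common treatment is described in \cite[Section 3.3]{Iz} as apparently difficult.

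This article addresses these questions, for equations with or without blocks.
\begin{itemize}
\item For \emph{all} parameters, existence, classification and convergence for \eqref{fix} are equivalent to the same problems for a single real random variable (Theorem \ref{thm:red}).
\item Under a mild condition \eqref{M}, we solve the one-dimensional problem. The sharp condition for existence involves a moment of order $\gamma<1$ of the added length, for an explicit exponent $\gamma$ (Theorem \ref{thm:exist}). We list all solutions and determine their domains of attraction (Theorems \ref{thm:list} and \ref{thm:dom}).
\item Boundedness singles out the solution of \cite{Iz} without any moment assumption, and we identify the exact moment that makes it compact (Theorem \ref{thm:geo}).
\end{itemize}

Section \ref{sec:prel} collects background material. Section \ref{sec:set} presents the model, the hypotheses and earlier work. The results are stated in Section \ref{sec:res}, together with applications and an outline of the method. Section \ref{sec:proof} proves the statements on existence, classification and convergence, Section \ref{sec:geo} the geometric ones, and Section \ref{sec:app} the applications.

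\tableofcontents

\section{Preliminaries}\label{sec:prel}

\subsection{Trees and notations}

In a rooted plane tree $\Gamma$, finite or countable, the root is $\emptyset$ and $|i|$ is the generation of $i$. We write $i\preceq j$ if $i$ is an ancestor of $j$ or $i=j$, and $i\prec j$ if moreover $i\ne j$. We set $\Theta_n:=\Gamma^n$ and $\Theta:=\bigcup_{n\ge0}\Theta_n$, and view $\Theta$ as the tree of words on the alphabet $\Gamma$. The letter $K$ denotes finite constants that may change from line to line.

\subsection{Metrics and convergence}

Let $\K$ be the set of classes of complete separable rooted metric spaces $(X,d,\mu,\rho)$ with a probability measure $\mu$. Two spaces are identified if an isometry between the sets $\supp\mu\cup\{\rho\}$ preserves the measure and the root. We use the Gromov--Prokhorov distance $\dGP$, and write $\dP$ for the Prokhorov distance. The essential height is $h(\cX):=\sup\{d(\rho,x):x\in\supp\mu\}$.

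Let $\cX$ have law $\aleph$, put $\zeta_0=\rho$, and given $\cX$ let $\zeta_1,\zeta_2,\dots$ be independent with law $\mu$. We denote by $\nu_k^\aleph$ the law of $(d(\zeta_a,\zeta_b))_{0\le a,b\le k}$, and by $\lambda_\aleph$ the law of $d(\rho,\zeta_1)$, which we call the \emph{height law}. The set of $\aleph$ for which $\lambda_\aleph$ has finite mean is $\mathcal M_1^1$.

We use the following facts from \cite{GPW}, in their rooted form as in \cite{BS,Iz}. The space $(\K,\dGP)$ is complete and separable. Each map $\aleph\mapsto\nu_k^\aleph$ is weakly continuous. The sequence $(\nu_k^\aleph)_{k\ge1}$ determines $\aleph$.

\subsection{Random walks}

Let $(V_n)$ be a random walk started at $0$ with positive steps, possibly killed, and let $U:=\sum_n\P(V_n\in\cdot)$. We need two standard facts of renewal theory, and Stone's local limit theorem \cite{St}.
\begin{enumerate}
\item[(R1)] We have $\sup_xU([x,x+1])<\infty$.
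\item[(R2)] If there is no killing and $v:=\E V_1<\infty$, the overshoots above the levels $x\ge0$ form a tight family. In particular $\inf_{x\ge0}U([x,x+l])>0$ for some $l$.
\item[(R3)] Suppose moreover that $V_1$ has finite variance and is not carried by a set $a+b\mathbb Z$. Let $\varphi$ be the centred Gaussian density with the same variance. Then for each $l>0$,
\[
\sup_y\Big|\sqrt n\,\P(y<V_n\le y+l)-l\,\varphi\Big(\frac{y-nv}{\sqrt n}\Big)\Big|\longrightarrow0 .
\]
\end{enumerate}

\section{Setting}\label{sec:set}

\subsection{The recursive gluing}

The model is that of \cite{Iz}, which builds on \cite{BS}. Fix a \emph{structural tree} $\Gamma$ with at least two vertices, a number $\alpha\in(0,1)$, and the law of a random triple $(\cR,\cS,\cL)$. Here $\cR$ and $\cS$ belong to $(0,1)^\Gamma$ and each sums to $1$, and $\cL$ is a pseudometric on $\Gamma$. In \cite{Iz}, $\cL$ records the distances between the gluing points inside the blocks. We allow any pseudometric, including $0$.

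Given spaces $\cX_i=(X_i,d_i,\mu_i,\rho_i)$, $i\in\Gamma$, sample independent exit points $\eta_i$ with laws $\mu_i$. For $x\in X_i$ and $k\in\Gamma$, let $\pi_k(x)\in X_k$ be equal to $x$ if $k=i$, to $\eta_k$ if $k\prec i$, and to $\rho_k$ otherwise. On the disjoint union of the $X_i$, define the pseudometric
\begin{equation}\label{dist}
d(x,y):=\cL(i,j)+\sum_{k\in\Gamma}\cR_k^\alpha\,d_k(\pi_k(x),\pi_k(y)),\qquad x\in X_i,\ y\in X_j .
\end{equation}
The sum has finitely many nonzero terms, and \eqref{dist} condenses the distance formulas of \cite[Section 3.1]{Iz}. The glued space is the completed quotient, with measure $\sum_i\cS_i\mu_i$ and root $\rho_\emptyset$. When the inputs are iid with law $\aleph$ and independent of $(\cR,\cS,\cL)$, the law of the output is $\phi(\aleph)$; see \cite[Appendix A]{Iz} for measurability. A \emph{solution} is any law on $\K$ satisfying \eqref{fix}.

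\paragraph{Height of a random point}
Let $J$ satisfy $\P(J=i\mid\cR,\cS,\cL)=\cS_i$, and put
\[
C_i:=\cR_i^\alpha\one_{i\preceq J},\qquad Q:=\cL(\emptyset,J).
\]
For a law $\lambda$ on $[0,\infty)$, let $T\lambda$ be the law of $Q+\sum_iC_iY^i$, where the $Y^i$ are iid with law $\lambda$ and independent of $(Q,C)$. The map $T$ is a \emph{smoothing transform}, and \eqref{dist} gives
\begin{equation}\label{semi}
\lambda_{\phi(\aleph)}=T\lambda_\aleph .
\end{equation}

\paragraph{Iteration}
Attach independent copies $(\cR^{(\theta)},\cS^{(\theta)},\cL^{(\theta)},J^{(\theta)})$ to the words $\theta\in\Theta$. For $\theta=i_1\dots i_n$ let $\cR_\theta:=\prod_{k\le n}\cR_{i_k}^{(i_1\dots i_{k-1})}$, and define $\cS_\theta$ and $C_\theta$ likewise. In each generation only finitely many $C_\theta$ are nonzero. With iid $Y^\theta$ of law $\lambda$, the measure $T^n\lambda$ is the law of
\begin{equation}\label{iter}
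Y_n+\sum_{\theta\in\Theta_n}C_\theta Y^\theta,\qquad\text{where } Y_n:=\sum_{|\theta|<n}C_\theta Q^{(\theta)} .
\end{equation}
We put $Y_*:=\lim_nY_n\in[0,\infty]$.

The \emph{$n$-level construction} starts from iid spaces $\cX^\theta$, $\theta\in\Theta_n$, of law $\delta$. For $|\theta|<n$ it builds $\cX^\theta$ from $(\cX^{\theta i})_i$ with the parameters attached to $\theta$. The final space $\cX$ has law $\phi^n(\delta)$. It contains each $\cX^\theta$, with distances multiplied by $\cR_\theta^\alpha$ and masses by $\cS_\theta$. We call these copies \emph{cells}, and write $\rho^\theta$ for their roots. Finally,
\begin{equation}\label{eps}
\epsilon_n:=\sup_{\theta\in\Theta_n}\cR_\theta^\alpha\quad\text{tends to $0$ exponentially fast, almost surely,}
\end{equation}
because $\E[\epsilon_n^{2/\alpha}]\le(\E\sum_i\cR_i^2)^n$ and $\E\sum_i\cR_i^2<1$.

\subsection{Hypotheses}

For $s\ge0$ define
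\[
m(s):=\E\sum_{i\preceq J}\cR_i^{\alpha s},\qquad\gamma:=\inf\{s\ge0:m(s)\le1\}.
\]
The function $m$ is nonincreasing and right-continuous, and it is continuous and strictly decreasing on the interval where it is finite. Also $m(0)=1+\E|J|>1$ and $m(1/\alpha)<1$. Hence $0<\gamma\le1/\alpha$ and $m(\gamma)\le1$.

The main theorem of \cite{Iz} assumes both
\begin{gather}
\P(Q>0)>0,\tag{H1}\label{H1}\\
m(1)<1\quad\text{and}\quad\E Q<\infty.\tag{H2}\label{H2}
\end{gather}
Condition \eqref{H1} fails exactly when $\cL=0$ almost surely. Neither condition is in force below unless stated. Our explicit results use the condition
\begin{equation}
1<m(s_0)<\infty\quad\text{for some }s_0\ge0.\tag{M}\label{M}
\end{equation}
It holds with $s_0=0$ as soon as $\E|J|<\infty$, so in particular whenever $\Gamma$ has finite height. Under \eqref{M} we have $s_0<\gamma<1/\alpha$ and $m(\gamma)=1$. We then denote by $W$ the limit of the nonnegative martingale $W_n:=\sum_{\theta\in\Theta_n}C_\theta^\gamma$. One statement also uses the non-lattice condition
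\begin{equation}
\text{no set $a+b\mathbb Z$ almost surely contains all the $\log\cR_i$.}\tag{NL}\label{NL}
\end{equation}

\subsection{Related models}

The equations of \cite{AG,BS} correspond to a finite $\Gamma$ with $\cL=0$ and $m(1)=1$. Those of \cite{CRW} correspond to an infinite star with $\cL=0$; they are studied for a Gromov--Hausdorff type topology, under moment assumptions on the height. Contraction arguments for gluings onto blocks, again under moment assumptions, appear in \cite{RW,Se}, and related spaces are built in \cite{SSS}.

The idea that the height law should determine a solution comes from \cite{AG}. It was implemented through perpetuities in \cite{BS,Iz}, so the injectivity in Theorem \ref{thm:red}(i) is in substance due to these authors. What Theorem \ref{thm:red} adds is that every fixed point and every convergent orbit of $T$ lifts to metric spaces.

The fixed points of smoothing transforms were described by Durrett and Liggett \cite{DL}, Liu \cite{Liu}, Alsmeyer, Biggins and Meiners \cite{ABM}, and Alsmeyer and Meiners \cite{AM}. The list of height laws in Theorem \ref{thm:list}(i) is theirs, although our proof recovers it. We quote the following result. It applies because the number of nonzero $C_i$ is finite with mean larger than $1$, and $C_\emptyset\in(0,1)$.

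\begin{lpro}[{\cite[Theorems 3.1, 4.4 and 6.1]{AM}}]\label{prop:AM}
Let $T_0$ be the transform obtained from $T$ by replacing $Q$ with $0$.
\begin{enumerate}
\item[(a)] $T$ has a fixed point if and only if $Y_*<\infty$ almost surely. In that case the law of $Y_*$ is one, and the fixed points of $T$ are in bijection with those of $T_0$.
\item[(b)] $T_0$ has a fixed point other than the Dirac mass at $0$ if and only if $\inf_{[0,1]}m\le1$. This inequality holds if $T$ has a fixed point and $\P(Q>0)>0$.
\end{enumerate}
\end{lpro}

The usual sufficient condition for $Y_*<\infty$ is that $m(s)<1$ and $\E Q^s<\infty$ for some $s\le1$ \cite[Lemma 4.4]{JO}, which requires $s>\gamma$. Convergence of the iterates is classically obtained from moment or regular variation assumptions on the initial law \cite{DL,JO}; see \cite{BLM,GR} for related questions on Kac-type equations. To our knowledge, the criteria of Theorems \ref{thm:exist}(ii), \ref{thm:list}(ii) and \ref{thm:dom}(i) are new for $T$ as well. Finally, A\"id\'ekon, Hu and Shi \cite{AHS} decide the boundedness of discounted sums along the rays of a tree when the tail exponent of the marks is not critical. Theorem \ref{thm:geo}(ii) includes the critical exponent for our model.

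\section{Main results}\label{sec:res}

\subsection{Existence and number of solutions to Equation \eqref{fix}}

\begin{lthe}\label{thm:red}
Let $\Gamma$, $\alpha$ and the law of $(\cR,\cS,\cL)$ be arbitrary.
\begin{enumerate}
\item[(i)] The map $\aleph\mapsto\lambda_\aleph$ is a bijection from the solutions of \eqref{fix} onto the fixed points of $T$.
\item[(ii)] For every law $\delta$ on $\K$, the sequence $\phi^n(\delta)$ converges weakly if and only if $T^n\lambda_\delta$ converges weakly to a law on $[0,\infty)$. Its limit is then the solution with height law $\lim_nT^n\lambda_\delta$.
\end{enumerate}
\end{lthe}

\begin{lcor}\label{cor:number}
Equation \eqref{fix} has a solution if and only if $Y_*<\infty$ almost surely. Under \eqref{H1}, it has either no solution or a continuum of solutions. If $\cL=0$, it has a solution other than the one-point space if and only if $m(1)\le1$.
\end{lcor}

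When $Y_*<\infty$ almost surely, we write $\aleph_0$ for the solution whose height law is that of $Y_*$.

\begin{lthe}\label{thm:exist}
Assume \eqref{H1}.
\begin{enumerate}
\item[(i)] Equation \eqref{fix} has a solution if
\begin{equation}\label{crit}
m(1)<1\quad\text{and}\quad\E[Q^\gamma]<\infty .
\end{equation}
\item[(ii)] Under \eqref{M}, condition \eqref{crit} is also necessary.
\item[(iii)] Without \eqref{M}, the existence of a solution still implies that $m(1)\le1$ and that $\E[Q^s]<\infty$ for all $0<s<\gamma$.
\item[(iv)] There is a solution in $\mathcal M_1^1$ if and only if \eqref{H2} holds. It is then $\aleph_0$, and $\phi^n(\delta)\to\aleph_0$ for all $\delta\in\mathcal M_1^1$.
\end{enumerate}
\end{lthe}

Under \eqref{M}, the inequality $m(1)<1$ means $\gamma<1$, so \eqref{crit} is strictly weaker than \eqref{H2}. The conclusions drawn from \eqref{H2} in (iv) are Theorems 1 and 3 of \cite{Iz}. When \eqref{M} fails, Corollary \ref{cor:number} remains an exact criterion, but we do not express the cases lying between (i) and (iii) in terms of moments.

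\subsection{The solutions and their domains of attraction}

Let $\mathcal E$ be the set of Laplace exponents $u$ of subordinators without killing such that, almost surely,
\[
u(t\cR_i^\alpha)=\cR_i^{\alpha\gamma}u(t)\qquad\text{for all }t\ge0,\ i\in\Gamma .
\]
By concavity, $\mathcal E=\{0\}$ if $\gamma>1$, and $\mathcal E=\{t\mapsto ct:c\ge0\}$ if $\gamma=1$. If $\gamma<1$ and \eqref{NL} holds, $\mathcal E$ consists of the stable exponents
\begin{equation}\label{stable}
u(t)=c\,c_\gamma t^\gamma,\quad c\ge0,\qquad\text{where }c_\gamma:=\int_0^\infty(1-e^{-y})y^{-1-\gamma}\,dy .
\end{equation}

\begin{lthe}\label{thm:list}
Assume \eqref{M}, and that \eqref{fix} has a solution.
\begin{enumerate}
\item[(i)] The solutions are distinct laws $\aleph_u$, $u\in\mathcal E$, where the height law of $\aleph_u$ has Laplace transform
\begin{equation}\label{LT}
t\mapsto\E\exp(-tY_*-u(t)W).
\end{equation}
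\item[(ii)] Let $\delta$ be any law on $\K$, let $Y$ have law $\lambda_\delta$ and be independent of the weights, and set
\[
u_n(t):=\E\sum_{\theta\in\Theta_n}\big(1-e^{-tC_\theta Y}\big).
\]
Then $\phi^n(\delta)$ converges if and only if $u_n$ has a finite pointwise limit $u$. In that case $u\in\mathcal E$ and the limit is $\aleph_u$.
\end{enumerate}
\end{lthe}

The criterion in (ii) can be made explicit, and then it depends on the model only through $\gamma$. We write $\aleph^{(c)}$ for the solution associated with \eqref{stable}, so that $\aleph^{(0)}=\aleph_0$.

\begin{lthe}\label{thm:dom}
Keep the assumptions and notations of Theorem \ref{thm:list}.
\begin{enumerate}
\item[(i)] If $\gamma<1$ and \eqref{NL} holds, then $\phi^n(\delta)\to\aleph^{(c)}$ if and only if
\begin{equation}\label{window}
\lim_{x\to\infty}\frac{\E\big[Y^\gamma\,\one_{x<\log Y\le x+r\sqrt x}\big]}{r\sqrt x}=c\qquad\text{for every }r>0 .
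\end{equation}
If \eqref{window} holds for no $c\in[0,\infty)$, then $\phi^n(\delta)$ does not converge.
\item[(ii)] If $\gamma=1$, then $\cL=0$ and the solutions are the dilations of a single one. The sequence $\phi^n(\delta)$ converges if and only if $\E Y<\infty$, and its limit is the solution with mean height $\E Y$.
\end{enumerate}
\end{lthe}

Condition \eqref{window} holds if $x^\gamma\P(Y>x)\to c/\gamma$, but it does not require a regularly varying tail. For instance it holds, with some $c>0$, when $\P(Y=2^j)$ is proportional to $2^{-\gamma j}$ for $j\ge0$.

\subsection{Bounded and compact solutions}

We call a solution \emph{bounded} if $h(\cX)<\infty$ almost surely, and \emph{compact} if $\supp\mu$ is almost surely compact. Let $L^*:=\sup_i\cL(\emptyset,i)$.

\begin{lthe}\label{thm:geo}
Assume \eqref{H1}.
\begin{enumerate}
\item[(i)] Under every solution other than $\aleph_0$, we have $h(\cX)=\infty$ almost surely. The same is true under $\aleph_0$ if \eqref{H2} fails.
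\item[(ii)] Suppose that $\Gamma$ has finite height and that $\E\sum_i\cR_i|\log\cR_i|<\infty$. There is a bounded solution if and only if
\begin{equation}\label{bdd}
m(1)<1\quad\text{and}\quad\E[(L^*)^{1/\alpha}]<\infty .
\end{equation}
There is a compact solution if and only if, in addition, $(\Gamma,\cL)$ is almost surely totally bounded.
\end{enumerate}
\end{lthe}

\subsection{Application to classical examples}\label{sec:ex}

In these examples $\Gamma$ is a star and $\cR=\cS$. We write $\Dir$ and $\PD$ for the Dirichlet and Poisson--Dirichlet laws.

\paragraph{Stable looptrees}
Let $\beta\in(1,2)$, $\alpha=1/\beta$ and $a=1-1/\beta$. Take independent $(X_0,\dots,X_3)\sim\Dir(a,a,a,1-2a)$ and $(P_j)\sim\PD(1-a,1-2a)$. The root has weight $X_0$, and the leaves have weights $X_1$, $X_2$ and $X_3P_j$, $j\ge1$. The gluing points are uniform on a circle whose length is $X_3^\alpha$ times the diversity of $(P_j)$. The suitably normalized $\beta$-stable looptree is a solution \cite[Theorem 6]{Iz}.

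\paragraph{Stable trees}
Let $\beta\in(1,2]$ and $\alpha=1-1/\beta$. The weights are $P_iP^{(i)}_j$, with independent $(P_i)\sim\PD(\alpha,\alpha)$ and $(P^{(i)}_j)_j\sim\PD(1-\alpha,-\alpha)$. For $\beta=2$ they are just the $P_i$. A size-biased pick is placed at the root. The pieces with first index $i$ share a uniform gluing point on a segment whose length is the diversity of $(P_i)$. This is the spinal decomposition of \cite{HPW}, and the suitably normalized $\beta$-stable tree is a solution \cite[Theorems 7 and 8]{Iz}.

\begin{lcor}\label{cor:ex}
For looptrees $\gamma=\beta-1$. For stable trees,
\[
\gamma=\frac{\sqrt{\ell^2+6\ell+1}-\ell-1}{2},\qquad\text{where }\ell:=\frac\beta{\beta-1},
\]
which equals $(\sqrt{17}-3)/2$ for the Brownian CRT. In both models:
\begin{enumerate}
\item[(i)] The solutions are the $\aleph^{(c)}$, $c\ge0$, with domains of attraction \eqref{window}. The classical object is $\aleph^{(0)}$, and it is the only solution that is bounded with positive probability.
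\item[(ii)] Multiply $\cL$ by an independent random variable $\xi>0$. There is a solution if and only if $\E\xi^\gamma<\infty$, a solution in $\mathcal M_1^1$ if and only if $\E\xi<\infty$, and a compact solution if and only if $\E\xi^{1/\alpha}<\infty$.
\end{enumerate}
\end{lcor}

In particular, the uniqueness in Corollaries 1 and 3 of \cite{Iz} has to be read within $\mathcal M_1^1$, as in the theorem they are derived from. It fails among all laws on $\K$.

\paragraph{Gluing at a branchpoint}
Take $\cL=0$, the weights of the looptree, and $\alpha=1-1/\beta$; these are the parameters of \cite{CRW}. For $\beta=2$, take three $\Dir(\frac12,\frac12,\frac12)$ weights, which gives the equation of \cite{Al94,AG} for the Brownian CRT.

\begin{lcor}\label{cor:branch}
For these equations, the solutions among all laws on $\K$ are the dilations of a single one, and $\phi^n(\delta)$ converges if and only if $\delta\in\mathcal M_1^1$.
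\end{lcor}

\subsection{Overview of the main techniques}

Sample $k$ points in the $n$-level construction. Many cells contribute to their distances. However, all but at most $k-1$ of them contribute only through the height of one random point, whatever $n$ is. The remaining cells are few and small, so tightness of the height laws is enough to neglect them. This replaces the $L^1$ estimates of \cite{Iz} and gives Theorem \ref{thm:red}.

For $T$, we show that tightness of an orbit already forces polynomial bounds on its tails. These bounds make the nonlinear part of the iteration summable, so that the orbit is governed by a linear operator, that is, by a random walk. Renewal theory then gives \eqref{crit}, and the local limit theorem gives \eqref{window}. This parallels the role of the linear equation in Bramson's work on travelling waves \cite{Br}. Windows of length $\sqrt x$ are classical in the Tauberian theory of random walks \cite{Bin}.

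\section{Proof of existence, classification and convergence statements}\label{sec:proof}

\subsection{Distance matrices after many iterations}

\begin{llem}\label{lem:sample}
Fix $n,k\ge1$. Jointly with $(\cR_\theta)_{\theta\in\Theta_n}$, one can define a random matrix $A$, integers $k_\theta\ge0$ and maps $\sigma_\theta:\{0,\dots,k\}\to\{0,\dots,k_\theta\}$ with the following properties. Only finitely many $k_\theta$ are nonzero, and
\begin{equation}\label{count}
\sum_{\theta\in\Theta_n}(k_\theta-1)^+\le k-1 .
\end{equation}
Moreover, for every $\delta$, the measure $\nu_k^{\phi^n(\delta)}$ is the law of
\begin{equation}\label{rep}
A+\sum_{\theta\in\Theta_n}\cR_\theta^\alpha\big(D^\theta(\sigma_\theta(a),\sigma_\theta(b))\big)_{0\le a,b\le k},
\end{equation}
where the $D^\theta$ are iid with law $\nu_k^\delta$ and independent of the other variables.
\end{llem}

\begin{proof}
Let $n=1$. Draw $J_1,\dots,J_k$ independently according to $\cS$, and then $\zeta_a$ according to $\mu_{J_a}$. Put $J_0=\emptyset$ and $A=(\cL(J_a,J_b))_{a,b}$. Each $\pi_i(\zeta_a)$ is either $\rho_i$ or one of
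\[
k_i:=\#\{a\ge1:J_a=i\}+\one_{\{i\prec J_a\text{ for some }a\}}
\]
independent samples of $\mu_i$, the last term accounting for $\eta_i$. Number these samples in a way that depends only on $(J_a)$. Then \eqref{dist} gives \eqref{rep}. The set $F=\{i:k_i\ge1\}$ is the finite subtree spanned by the root and the $J_a$. The indicator above vanishes on $F$ exactly at the leaves of $F$. Hence $\sum_{i\in F}(k_i-1)$ equals $k$ minus the number of leaves of $F$, which proves \eqref{count}.

To pass from $n$ to $n+1$, use \eqref{rep} with $\phi(\delta)$ in place of $\delta$. Only the restriction of $D^\theta$ to $\{0,\dots,k_\theta\}$ matters. When $k_\theta\ge1$, represent it by the case $n=1$, independently for different $\theta$. When $k_\theta=0$, put $k_{\theta i}=0$ for all $i$. In both cases $\sum_i(k_{\theta i}-1)^+\le(k_\theta-1)^+$, so \eqref{count} is preserved.
\end{proof}

Delete from \eqref{rep} the terms with $k_\theta\ge2$. What remains involves the $D^\theta$ only through finitely many entries $D^\theta(0,1)$. Its law is therefore a weakly continuous function of $\lambda_\delta$ alone, which we denote by $F_{n,k}(\lambda_\delta)$.

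\begin{llem}\label{lem:approx}
For every $k$ and every tight family $\mathcal K$ of laws on $[0,\infty)$,
\[
\omega_{n,k}:=\sup_{\delta:\,\lambda_\delta\in\mathcal K}\dP\big(\nu_k^{\phi^n(\delta)},F_{n,k}(\lambda_\delta)\big)\xrightarrow[n\to\infty]{}0 .
\]
\end{llem}

\begin{proof}
By the triangle inequality, each entry of the deleted part is at most
\[
\epsilon_n\sum_{\theta:\,k_\theta\ge2}\ \sum_{a=1}^{k_\theta}D^\theta(0,a).
\]
By \eqref{count} this sum has at most $2k$ terms. Given the $k_\theta$, each term has law $\lambda_\delta$. So for any $x,\varepsilon>0$, the bound exceeds $\varepsilon$ with probability at most
$2k\,\lambda_\delta((x,\infty))+\P(2kx\epsilon_n>\varepsilon)$.
Choose $x$ by tightness, and then use \eqref{eps}.
\end{proof}

\begin{llem}\label{lem:tight}
If $(T^j\lambda_\delta)_{j\ge0}$ is tight, so is $(\phi^j(\delta))_{j\ge0}$.
\end{llem}

\begin{proof}
Fix $\varepsilon\in(0,1)$. Choose in turn $x$, $n$ and a finite set $F\subset\Theta_n$ so that each of
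\[
\sup_jT^j\lambda_\delta((x,\infty)),\qquad\P(x\epsilon_n>\varepsilon),\qquad\E\sum_{\theta\in\Theta_n\setminus F}\cS_\theta
\]
is at most $\varepsilon^2/4$. For $j\ge n$, realize $\phi^j(\delta)$ by the $n$-level construction with inputs of law $\phi^{j-n}(\delta)$. Sample $\zeta$ from $\mu$ by first choosing its cell $\vartheta\in\Theta_n$ according to $(\cS_\theta)$. Set $\zeta'=\rho^\vartheta$ if $\vartheta\in F$ and $d(\rho,\rho^\vartheta)\le x+1$, and $\zeta'=\rho$ otherwise.

With probability at least $1-\varepsilon^2$, four events hold together: $\vartheta\in F$, $x\epsilon_n\le\varepsilon$, $d(\rho,\zeta)\le x$, and the unscaled height of $\zeta$ in $\cX^\vartheta$ is at most $x$. They imply $d(\zeta,\zeta')\le\varepsilon$. Let $\mu'$ be the law of $\zeta'$ given the construction. By Markov's inequality, $\dP(\mu,\mu')\le\varepsilon$ with probability at least $1-\varepsilon$.

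The class of $(X,d,\mu',\rho)$ lies in the set of spaces made of a root and at most $\#F$ other points within distance $x+1$ of it. This set is compact in $\K$. Enlarging it to deal with $j<n$, we obtain a compact set whose closed $\varepsilon$-neighbourhood has mass at least $1-\varepsilon$ under every $\phi^j(\delta)$. Since $\K$ is complete and $\varepsilon$ is arbitrary, the sequence is tight.
\end{proof}

\subsection{Proof of Theorem \ref{thm:red}}

\begin{proof}[Proof of Theorem \ref{thm:red}]
If $\phi^j(\delta)$ converges, so does $T^j\lambda_\delta$ by \eqref{semi}. Conversely, suppose that $T^j\lambda_\delta\to\lambda$. Lemma \ref{lem:approx} with $\mathcal K=\{T^j\lambda_\delta:j\ge0\}$ gives
\[
\dP\big(\nu_k^{\phi^{n+j}(\delta)},F_{n,k}(T^j\lambda_\delta)\big)\le\omega_{n,k}\qquad\text{for all }j .
\]
Since $F_{n,k}$ is continuous, every limit point $\aleph$ of $(\phi^j(\delta))_j$ satisfies
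\begin{equation}\label{formula}
\nu_k^\aleph=\lim_{n\to\infty}F_{n,k}(\lambda)\qquad\text{for all }k .
\end{equation}
So there is at most one limit point, and by Lemma \ref{lem:tight} the sequence converges to some $\aleph$, with $\lambda_\aleph=\lambda$. By \eqref{rep} with $n=1$, the measure $\nu_k^{\phi(\delta')}$ is a weakly continuous function of $\nu_k^{\delta'}$. Hence $\nu_k^{\phi(\aleph)}=\lim_j\nu_k^{\phi^{j+1}(\delta)}=\nu_k^\aleph$ for all $k$, and $\aleph$ is a solution.

By \eqref{semi}, the height law of a solution is fixed by $T$. Applying \eqref{formula} to a constant orbit shows that a solution is determined by its height law. Finally, let $T\lambda=\lambda$, and let $\delta$ be the Dirac mass at the half-line $[0,\infty)$ rooted at $0$ and carrying the measure $\lambda$. Then $T^j\lambda_\delta=\lambda$ for all $j$, so $\phi^j(\delta)$ converges to a solution with height law $\lambda$.
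\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:number}]
Combine Theorem \ref{thm:red}(i) with Proposition \ref{prop:AM}. Here $\inf_{[0,1]}m=m(1)$, and the dilations of a nontrivial fixed point of $T_0$ are distinct fixed points of $T_0$.
\end{proof}

\subsection{Linearization of the smoothing transform}

Fix a law $\lambda$ on $[0,\infty)$ and set
\[
g_n(t):=\int(1-e^{-ty})\,T^n\lambda(dy),\qquad q(t):=\E[1-e^{-tQ}].
\]
The orbit $(T^n\lambda)$ is tight if and only if $\sup_ng_n(t)\to0$ as $t\downarrow0$. By \eqref{iter},
\begin{equation}\label{gn}
1-g_{n+k}(t)=\E\Big[e^{-tY_k}\prod_{\theta\in\Theta_k}\big(1-g_n(tC_\theta)\big)\Big].
\end{equation}

For $f\ge0$ with $f(0)=0$, let $Pf(t):=\E\sum_if(tC_i)$. Let $(V_n)$ be the random walk with step law $\E\sum_{i\preceq J}C_i^\gamma\one_{\{-\log C_i\in\,\cdot\,\}}$, killed at each step with probability $1-m(\gamma)$. Induction gives the usual many-to-one formula
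\begin{equation}\label{mto}
P^nf(t)=\E\sum_{\theta\in\Theta_n}f(tC_\theta)=\E\big[e^{\gamma V_n}f(te^{-V_n})\big].
\end{equation}
Under \eqref{M} there is no killing and $V_1$ has an exponential moment. We put
\[
u_n:=P^ng_0,\qquad G:=\sum_{k\ge0}P^kq .
\]
For $\lambda=\lambda_\delta$, this $u_n$ is the function of Theorem \ref{thm:list}.

\begin{llem}\label{lem:G}
If $\gamma<1$ and $\E Q^\gamma<\infty$, then $G$ is finite. Under \eqref{H1} and \eqref{M}, the converse holds.
\end{llem}

\begin{proof}
The function $q$ is concave and nondecreasing, so $G(t)\le\max(1,t)G(1)$. For the same reason, $x\mapsto e^{\gamma x}q(e^{-x})$ varies by a bounded factor on intervals of any fixed length. By \eqref{mto} and (R1),
\[
G(1)=\int e^{\gamma x}q(e^{-x})\,U(dx)\le K\int_0^1q(t)t^{-1-\gamma}\,dt .
\]
Under \eqref{M}, (R2) gives the reverse inequality with another constant. If $\gamma<1$, then $\int_0^\infty q(t)t^{-1-\gamma}dt=c_\gamma\E Q^\gamma$, and the part over $[1,\infty)$ is finite. If $\gamma\ge1$ and \eqref{H1} holds, the integral diverges because $q(t)\ge tq(1)$ on $[0,1]$.
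\end{proof}

The next lemma turns tightness into a tail bound. We state it for general weights, since it is used again in Section \ref{sec:geo}.

\begin{llem}\label{lem:tail}
Let $(B_i)_{i\in\Gamma}$ be random weights in $[0,1)$, with products $B_\theta$ formed from iid copies, and let $s>0$ satisfy $\E\sum_iB_i^s>1$. Let $\mathcal G$ be a family of nondecreasing functions from $[0,\infty)$ to $[0,1]$ such that
\begin{equation}\label{tailhyp}
\sup_{g\in\mathcal G}\ \sup_{k\ge0}\ \E\Big[1-\prod_{\theta\in\Theta_k}\big(1-g(tB_\theta)\big)\Big]\xrightarrow[t\downarrow0]{}0 .
\end{equation}
Then there is $K$ such that $g(t)\le Kt^s$ for all $g\in\mathcal G$ and $t\ge0$.
\end{llem}

\begin{proof}
Replacing weights by $0$ preserves \eqref{tailhyp}. By monotone convergence we may thus assume that $B_i=0$ outside a fixed finite set, that $B_i\in\{0\}\cup[e^{-a},1)$ for an integer $a$, and that still $M:=\E\sum_iB_i^s>1$. Let $N_{k,l}:=\#\{\theta\in\Theta_k:B_\theta\ge e^{-l}\}$. For $k\ge1$,
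\[
M^k\le\sum_{l=1}^{ak}e^{-(l-1)s}\,\E N_{k,l}.
\]
As $M^k>ake^s$ for large $k$, there are $k,l\ge1$ with $\E N_{k,l}\ge e^{ls}$. The sequence $(N_{jk,jl})_{j\ge0}$ dominates a supercritical Galton--Watson process whose offspring law is that of $N_{k,l}$, which is bounded. By the Paley--Zygmund inequality, there is $c>0$ with $\P(N_{jk,jl}\ge e^{jls}/2)\ge c$ for all $j$.

Choose $t_0>0$ at which the supremum in \eqref{tailhyp} is at most $c(1-e^{-1})$. Looking at generation $jk$, we get
\[
c\Big(1-\exp\big(-\tfrac12e^{jls}g(t_0e^{-jl})\big)\Big)\le c(1-e^{-1}).
\]
So $g(t_0e^{-jl})\le2e^{-jls}$ for all $j\ge0$ and $g\in\mathcal G$. The claim follows since $g$ is nondecreasing and bounded by $1$.
\end{proof}

By \eqref{gn}, the lemma applies to $B=C$ and $\mathcal G=\{g_n\}$ whenever $(T^n\lambda)$ is tight. Since $q\le g_1$, in that case
\begin{equation}\label{apriori}
q(t)\le\sup_ng_n(t)\le K_st^s\qquad\text{for all }t\ge0,\ 0<s<\gamma .
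\end{equation}

Now assume \eqref{M}. Given $s\in(s_0,\gamma)$, define $p>1$ by $s=s_0/p+(1-1/p)/\alpha$. H\"older's inequality and $\sum_i\cR_i=1$ give $\sum_iC_i^s\le(\sum_{i\preceq J}C_i^{s_0})^{1/p}$, so $\sum_iC_i^s\in L^p$. This stays true, with the same $p$, when $s$ is increased. Put $r:=2-1/p$, so that $1<r\le\min(2,p)$. We may therefore fix $s\in(s_0,\gamma)$ with
\[
\sum_iC_i^s\in L^p\qquad\text{and}\qquad b:=rs>\gamma .
\]
In particular $m(b)<1$. Also $W_1\in L^p$ and $0<\E V_1<\infty$, so $\E W=1$ by Biggins' martingale convergence theorem \cite{Big}.

\begin{llem}\label{lem:lin}
We always have $g_n\le u_n+G$. Assume \eqref{M} and that $(T^n\lambda)$ is tight. Then $G$ is finite, and $\Delta(t):=G(t)+t^b$ satisfies $P^k\Delta\to0$ pointwise. Moreover, uniformly in $n$ and $t$,
\begin{equation}\label{lin}
u_n(t)\le K(t^s+t^b),\qquad|g_n(t)-u_n(t)|+g_n(t)^2\le K\Delta(t).
\end{equation}
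\end{llem}

\begin{proof}
Fix $t$ and write $Z=\sum_ig_n(tC_i)$ and $\Pi=\prod_i(1-g_n(tC_i))$, so that $1-Z\le\Pi\le e^{-Z}$. By \eqref{gn} with $k=1$,
\[
e_n(t):=q(t)+Pg_n(t)-g_{n+1}(t)=\E[Z-1+\Pi]+\E[(1-e^{-tQ})(1-\Pi)]\ge0 .
\]
By induction, $g_n\le u_n+G$.

Under the additional assumptions, \eqref{apriori} gives $\|Z\|_p\le Kt^s$. We have $Z-1+\Pi\le\min(Z,Z^2)\le Z^r$, so the first expectation is at most $Kt^b$. By H\"older's inequality, the second one is at most $q(t)^{1-1/p}\|Z\|_p\le Kt^b$. Hence $e_n(t)\le Kt^b$. Iterating the definition of $e_n$, in which all terms are finite because $m(s)<\infty$, we get
\[
0\le u_n(t)+\sum_{k<n}P^kq(t)-g_n(t)=\sum_{k<n}P^ke_{n-1-k}(t)\le\frac{Kt^b}{1-m(b)} .
\]
This shows that $G$ is finite. Together with \eqref{apriori} and $g_n^2\le g_n^r\le Kt^b$, it gives \eqref{lin}. Finally, $P^k\Delta(t)=\sum_{j\ge k}P^jq(t)+m(b)^kt^b\to0$.
\end{proof}

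\subsection{Proof of Theorem \ref{thm:exist}}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
(i) Since $m(1)<1$, we have $\gamma\le1$. If $\gamma=1$, then $\E Y_*=\E Q/(1-m(1))<\infty$. If $\gamma<1$, Lemma \ref{lem:G} gives
\[
\E\sum_{\theta\in\Theta}\big(1-\exp(-C_\theta Q^{(\theta)})\big)=G(1)<\infty ,
\]
which implies $Y_*<\infty$ almost surely. In both cases Corollary \ref{cor:number} applies.

(ii) The height law of a solution has a constant, hence tight, orbit. So $G$ is finite by Lemma \ref{lem:lin}, and Lemma \ref{lem:G} gives $\gamma<1$ and $\E Q^\gamma<\infty$.

(iii) The same orbit satisfies \eqref{apriori}. Hence $\P(Q>x)\le2q(1/x)\le2K_sx^{-s}$ for all $0<s<\gamma$, which gives the moments. Comparing \eqref{apriori} with $q(t)\ge tq(1)$ on $[0,1]$ gives $\gamma\le1$, so $m(1)\le1$.

(iv) If a fixed point of $T$ has finite mean $y$, then $y=m(1)y+\E Q$ with $\E Q>0$, which forces \eqref{H2}. Conversely, \eqref{H2} gives $\E Y_*<\infty$. For $\lambda$ of finite mean $y$, the sum over $\Theta_n$ in \eqref{iter} then has mean $m(1)^ny\to0$. So $T^n\lambda$ converges to the law of $Y_*$, and Theorem \ref{thm:red} concludes.
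\end{proof}

\subsection{Convergence of iterated sequences}

\begin{proof}[Proof of Theorem \ref{thm:list}]
By Theorem \ref{thm:red} it suffices to treat $T$. Since $T$ has a fixed point, $Y_*$ is almost surely finite, and $G$ is finite by Lemma \ref{lem:lin}. By dominated convergence, $G(0+)=0$.

\emph{Step 1: the laws \eqref{LT} are distinct fixed points.}
For $u\in\mathcal E$, \eqref{LT} is the Laplace transform of $Y_*$ plus an independent subordinator of exponent $u$ evaluated at time $W$. We have $Y_*=Q+\sum_iC_iY_*^i$ and $W=\sum_iC_i^\gamma W^i$, where the $(Y_*^i,W^i)$ are iid copies of $(Y_*,W)$ independent of $(Q,C)$. Therefore
\[
tY_*+u(t)W=tQ+\sum_i\big(tC_iY_*^i+u(tC_i)W^i\big),
\]
which shows that this law is fixed by $T$. Since $\P(W>0)>0$, the value of \eqref{LT} at $t$ determines $u(t)$.

\emph{Step 2: if $T^n\lambda$ converges, so does $u_n$.}
The orbit is tight, and $g_n$ converges pointwise to some $g$. By \eqref{lin}, $|u_{n+k}-P^kg_n|\le KP^k\Delta$. By \eqref{apriori} and dominated convergence, $P^kg_n\to P^kg<\infty$ as $n\to\infty$. Since $P^k\Delta\to0$, the sequence $(u_n(t))_n$ is Cauchy for every $t$.

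\emph{Step 3: if $u_n\to u<\infty$, the orbit is tight and $u\in\mathcal E$.}
The function $u$ is nondecreasing, and $Pu\le u$ by Fatou's lemma. Hence $u(1)\ge P^ku(1)\ge m(0)^ku(0+)$ for all $k$, so $u(0+)=0$. As a pointwise limit of Laplace exponents which is continuous at $0$, $u$ is the exponent of a subordinator without killing. Moreover $\limsup_ng_n(t)\le u(t)+G(t)$, which tends to $0$ with $t$. So the orbit is tight and \eqref{lin} holds. Dominated convergence now gives $Pu=u$.

We next use the classical martingale proof of the Choquet--Deny theorem. Let $f(x):=e^{\gamma x}u(e^{-x})$. By \eqref{mto}, $(f(x+V_n))_n$ is a nonnegative martingale. Concavity of $u$ gives $f(y+z)\ge e^{-z}f(y)$ for $z\ge0$. Stop the martingale when $x+V_n$ first exceeds a level $y\ge x$. By (R2) we get $f(x)\ge cf(y)$, with $c>0$ independent of $y$. The martingale is thus bounded, and its limit is constant by the Hewitt--Savage law. Hence $f(x+V_1)=f(x)$ almost surely. By continuity, every point of the support of $V_1$ is a period of $f$. This support almost surely contains all the $-\alpha\log\cR_i$, because all $\cS_i$ are positive. So $u\in\mathcal E$.

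\emph{Step 4: the limit.}
We keep the assumption of Step 3. By \eqref{lin},
\[
|1-g_n-e^{-u_n}|\le g_n^2+|g_n-u_n|\le K\Delta .
\]
Replacing the factors in \eqref{gn} one at a time, we obtain
\[
\Big|1-g_{n+k}(t)-\E\exp\Big(-tY_k-\sum_{\theta\in\Theta_k}u_n(tC_\theta)\Big)\Big|\le KP^k\Delta(t).
\]
The sum has finitely many nonzero terms, and it tends to $u(t)W_k$ as $n\to\infty$. Letting $n\to\infty$ and then $k\to\infty$ shows that $1-g_n(t)$ converges to \eqref{LT}.

Steps 2 to 4 prove (ii). Applied to constant orbits, they show that every fixed point has the form \eqref{LT}. With Step 1 this proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
(ii) By Theorem \ref{thm:exist}(ii), \eqref{H1} fails. So $\cL=0$, and dilations preserve solutions. By \eqref{LT}, the height laws of the solutions are those of $cW$, $c\ge0$. By \eqref{mto} and monotone convergence, $u_n(t)=\E[e^{V_n}g_0(te^{-V_n})]$ increases to $t\,\E Y$. Theorem \ref{thm:list}(ii) and $\E W=1$ conclude.

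(i) Define a locally finite measure $\Lambda$ on $\mathbb R$, and a probability density $\kappa$ with exponential tails, by
\[
\Lambda(B):=\E[Y^\gamma\one_{\log Y\in B}],\qquad\kappa(z):=c_\gamma^{-1}e^{\gamma z}\big(1-\exp(-e^{-z})\big).
\]
Let $p_n(y):=\E\kappa(V_n-y)$. Formula \eqref{mto} reads
\[
u_n(e^{-x})=c_\gamma e^{-\gamma x}I_n(x),\qquad\text{where }I_n(x):=\int p_n(y-x)\,\Lambda(dy).
\]
By Theorem \ref{thm:list}, we must show that \eqref{window} holds if and only if $I_n(x)\to c$ for every $x$.

Let $v$ and $\varphi$ be as in (R3), and put $\Lambda_n(B):=n^{-1/2}\Lambda(nv+\sqrt nB)$. The numerator in \eqref{window} is monotone in $r$, so in \eqref{window} we may replace $r$ by any function of $x$ tending to $r$. It follows that \eqref{window} is equivalent to the vague convergence of $\Lambda_n$ to $c$ times Lebesgue measure.

\emph{Step 1: the kernel.} We claim that, for $n\ge2$,
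\begin{equation}\label{llt}
\sqrt n\,p_n(nv+z\sqrt n)\le K(1+|z|)^{-4},
\end{equation}
and that the left-hand side tends to $\varphi(z)$ uniformly in $z$. By (R3), $\P(V_n\in[y,y+1])\le K/\sqrt n$ for all $y$. The uniform convergence follows from this bound and (R3), on approximating $\kappa$ by step functions.

For \eqref{llt}, split $V_n-nv$ into two independent centred halves. If their sum lies in $[y,y+1]$, one of them has modulus at least $(|y|-1)/2$. Apply Markov's inequality with the fourth moment to that half, and the bound $K/\sqrt n$ to the other. This gives
\[
\P(V_n-nv\in[y,y+1])\le Kn^{-1/2}(1+|y|/\sqrt n)^{-4}.
\]
Summing against the exponential tails of $\kappa$ yields \eqref{llt}.

\emph{Step 2: a bound on $\Lambda$.} Each of the two conditions implies that $\Lambda([x,x+\sqrt x])\le K\sqrt x$ for $x\ge1$. This is clear for \eqref{window}. If $I_n(0)\to c$, it holds because Step 1 and the positivity of $\varphi$ show that $\Lambda_n([-R,R])$ is bounded in $n$ for each $R$.

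Since also $\Lambda((-\infty,1])<\infty$, covering by consecutive windows gives $\Lambda([x,x+l])\le K(1+l+\sqrt{|x|})$ for all $x\in\mathbb R$ and $l>0$. Hence
\begin{equation}\label{growth}
\Lambda_n([z,z+1])\le K(1+|z|)\qquad\text{for all }n,z .
\end{equation}
By Step 1 and \eqref{growth}, under either condition,
\begin{equation}\label{gauss}
I_n(x)-\int\varphi\,d\Lambda_n\longrightarrow0\qquad\text{for every }x .
\end{equation}

\emph{Step 3: conclusion.} If \eqref{window} holds, then \eqref{growth} and \eqref{gauss} give $I_n(x)\to c$. Conversely, suppose that $I_n(0)\to c$. By \eqref{growth}, $(\Lambda_n)$ is vaguely relatively compact. Let $\Lambda_\infty$ be its limit along a subsequence.

Fix $w\in\mathbb R$ and put $n'=n+\lfloor w\sqrt n/v\rfloor$. Up to a factor tending to $1$, $\Lambda_{n'}$ is the image of $\Lambda_n$ by an affine map which tends to $z\mapsto z-w$. Applying \eqref{gauss} along $n'$ and using \eqref{growth}, we get
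\[
\int\varphi(z-w)\,\Lambda_\infty(dz)=c\qquad\text{for all }w\in\mathbb R .
\]
Expanding the square in $\varphi(z-w)$, this says that the finite measures $\varphi(z)\Lambda_\infty(dz)$ and $c\,\varphi(z)\,dz$ have the same two-sided Laplace transform. So $\Lambda_\infty(dz)=c\,dz$, and \eqref{window} follows.
\end{proof}

\section{Proof of the geometric properties}\label{sec:geo}

In this section we apply the $n$-level construction to a solution $\aleph$, so that all the $\cX^\theta$ have law $\aleph$. By \eqref{dist},
\begin{equation}\label{hlow}
h(\cX)\ge\cR_\theta^\alpha\,h(\cX^\theta)\quad(|\theta|\le n),\qquad h(\cX^\theta)\ge L^{*(\theta)}\quad(|\theta|<n).
\end{equation}

\subsection{Uniqueness among bounded solutions}

\begin{proof}[Proof of Theorem \ref{thm:geo}(i)]
Since $\Gamma$ has at least two vertices, \eqref{hlow} gives $\P(h(\cX)<\infty)\le\P(h(\cX)<\infty)^2$. So this probability is $0$ or $1$. Suppose that it is $1$, and let $g(t):=\P(t\,h(\cX)>1)$. With $B_i=\cR_i^\alpha$, the expectation in \eqref{tailhyp} is at most $g(t)$ by \eqref{hlow}. Take $s\in(1,1/\alpha)$, so that $\sum_iB_i^s>1$. Lemma \ref{lem:tail} gives $\P(h(\cX)>x)\le Kx^{-s}$. Hence $\aleph\in\mathcal M_1^1$. By Theorem \ref{thm:exist}(iv), \eqref{H2} holds and $\aleph=\aleph_0$.
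\end{proof}

\subsection{The criterion for compactness}

Let $Y^\theta$ now denote the height in $\cX^\theta$ of its exit point. The joint laws of the parameters, of the classes $\cX^\theta$ and of the $Y^\theta$ are consistent as $n$ grows. By Kolmogorov's theorem we may define them for all $\theta\in\Theta$ at once, as for the recursive tree processes of \cite{AB}.

\begin{proof}[Proof of Theorem \ref{thm:geo}(ii)]
Put $p:=1/\alpha$ and $N(y):=\#\{\theta\in\Theta:\cR_\theta\ge1/y\}$. We use the many-to-one formula for the walk with step law $\E\sum_i\cR_i\one_{\{-\log\cR_i\in\,\cdot\,\}}$, which has finite mean. By (R1),
\begin{equation}\label{Nup}
\E N(y)\le Ky\qquad\text{for all }y>0 .
\end{equation}
For $\varepsilon\le1$, the words at which $\cR_\theta$ first drops below $\varepsilon$ have total weight at most $1$. By (R2) there is $l$, independent of $\varepsilon$, such that those with $\cR_\theta\ge e^{-l}\varepsilon$ have expected total weight at least $3/4$. With probability at least $1/2$ their total weight is then at least $1/2$, and their number is at least $1/(2\varepsilon)$. So, for some $c>0$,
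\begin{equation}\label{Nlow}
\P(N(y)\ge cy)\ge1/2\qquad\text{for all }y\ge e^l .
\end{equation}

\emph{Necessity.}
Let $\aleph$ be bounded. Then $m(1)<1$ by (i), and $Z:=(L^*)^p$ is finite by \eqref{hlow}. Suppose that $\E Z=\infty$. Fix $x>0$ and consider
\[
\Sigma:=\sum_{\theta\in\Theta}\P\big(\cR_\theta Z^{(\theta)}\ge x\mid\cR_\theta\big)=\int N(y/x)\,\P(Z\in dy).
\]
Let $\chi_M$ be the measure $y\,\P(Z\in dy)$ restricted to $[xe^l,M]$. Its total mass tends to infinity with $M$. By \eqref{Nlow}, the random set $\{y:N(y/x)\ge cy/x\}$ carries on average at least half of this mass. It therefore carries at least a quarter of it with probability at least $1/3$. Hence $\P(\Sigma=\infty)\ge1/3$.

Enumerate $\Theta$ so that ancestors come first. The conditional Borel--Cantelli lemma and \eqref{hlow} give $\P(h(\cX)^p\ge x)\ge1/3$. As $x$ is arbitrary, this contradicts boundedness, and \eqref{bdd} follows.

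If $\aleph$ is compact, pick one point in the support of each $\mu_i$. By \eqref{dist} their distances dominate $\cL$, so $(\Gamma,\cL)$ is totally bounded.

\emph{Sufficiency for boundedness.}
Assume \eqref{bdd}. We use \cite[Lemma 4.4]{JO}: if $p\ge1$, $m(1)<1$, $m(p)<1$, and both $Q$ and $\sum_iC_i$ are in $L^p$, then $Y_*\in L^p$. This applies here, since $\sum_iC_i$ is bounded. Take $\aleph=\aleph_0$. The distance in $\cX^\theta$ from $\rho^\theta$ to $\rho^{\theta i}$ is
\[
E_i^\theta:=\cL^{(\theta)}(\emptyset,i)+\sum_{j\prec i}(\cR_j^{(\theta)})^\alpha Y^{\theta j}.
\]
Let $H^\theta:=\sup_iE_i^\theta$. Since $\E\sum_j(\cR_j^\alpha Y^j)^p=\E Y_*^p<\infty$ and $\Gamma$ has finite height, $H^\theta\in L^p$. As $H^\theta$ is independent of $\cR_\theta$, \eqref{Nup} gives
\begin{equation}\label{big}
\E\,\#\{\theta\in\Theta:\cR_\theta^\alpha H^\theta>x\}\le Kx^{-p}\qquad\text{for all }x>0 .
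\end{equation}

Call $\theta$ \emph{exceptional} if, for some $i\in\Gamma$ and some word $\theta'$ beginning with $\theta i$,
\[
\cR_\theta^\alpha E_i^\theta>\cR_\theta^{\alpha/3}\qquad\text{and}\qquad\cR_{\theta'}^\alpha H^{\theta'}>\cR_\theta^{\alpha/3}.
\]
The variable $E_i^\theta$ does not involve $Y^{\theta i}$. Hence $(\cR_\theta,\cR^{(\theta)},E_i^\theta)$ is independent of the family $(\cR_{\theta'}/\cR_{\theta i},H^{\theta'})$ indexed by such $\theta'$. Given that triple, \eqref{big} bounds by $K\cR_{\theta i}\cR_\theta^{-1/3}$ the probability that the second inequality holds for some $\theta'$. Summing over $i$,
\[
\P(\theta\text{ is exceptional}\mid\cR_\theta)\le K\cR_\theta^{2/3}\,\P\big(H^\theta>\cR_\theta^{-2\alpha/3}\mid\cR_\theta\big)\le K\cR_\theta^{4/3}.
\]
Since $\E\sum_i\cR_i^{4/3}<1$, the number $N_{\mathrm{ex}}$ of exceptional words is almost surely finite.

Consider an infinite ray $\theta_k=i_1\dots i_k$, and its increments $z_k:=\cR_{\theta_k}^\alpha E^{\theta_k}_{i_{k+1}}$. Call $k$ \emph{large} if $z_k>\cR_{\theta_k}^{\alpha/3}$. If $k$ is not large, then $z_k\le\epsilon_k^{1/3}$. If $k$ is large and $\theta_k$ is not exceptional, the increment at the next large index is at most $\epsilon_k^{1/3}$. Starting from level $n$, this accounts for all increments but at most $N_{\mathrm{ex}}+1$. So, for all rays at once,
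\[
\sum_{k\ge n}z_k\le\Xi_n:=(N_{\mathrm{ex}}+1)\sup_{|\theta|\ge n}\cR_\theta^\alpha H^\theta+2\sum_{k\ge n}\epsilon_k^{1/3}.
\]
By \eqref{big} and \eqref{eps}, almost surely $\Xi_n$ is finite and tends to $0$.

A point sampled from $\mu$ lies within $\epsilon_nY$ of the root of its cell of level $n$, where $Y$ has law $\lambda_\aleph$. This bound tends to $0$ in probability. Hence $h(\cX)\le\sup_\theta d(\rho,\rho^\theta)$ almost surely, and the same holds inside each $\cX^\theta$. Consequently
\begin{equation}\label{small}
\sup_{\theta\in\Theta_n}\cR_\theta^\alpha\,h(\cX^\theta)\le\Xi_n\qquad\text{for all }n\ge0 .
\end{equation}
The case $n=0$ shows that $\aleph_0$ is bounded.

\emph{Sufficiency for compactness.}
Assume also that $(\Gamma,\cL)$ is totally bounded. By \eqref{small} and completeness, it suffices to show that $\{\rho^\theta:\theta\in\Theta_n\}$ is almost surely totally bounded for each $n$.

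For $n=1$, the distance $d(\rho^i,\rho^j)$ is the sum of $\cL(i,j)$ and of the $\ell^1$ distance between the vectors $(\cR_k^\alpha Y^k\one_{k\prec i})_k$ and $(\cR_k^\alpha Y^k\one_{k\prec j})_k$. These vectors have a bounded number of nonzero entries, and are dominated by a single sequence in $\ell^p$. They thus form a totally bounded subset of $\ell^1$. A sum of two totally bounded pseudometrics is totally bounded, which settles $n=1$.

The set at level $n+1$ is the union over $\theta\in\Theta_n$ of the totally bounded sets $\{\rho^{\theta i}:i\in\Gamma\}$. By \eqref{big}, for each $\varepsilon>0$ all but finitely many of them lie within $\varepsilon$ of the corresponding $\rho^\theta$. Induction concludes the proof.
\end{proof}

\section{Proof of the applications}\label{sec:app}

We use two standard facts, recalled in \cite[Section 2.4]{Iz}. A size-biased pick from $\PD(x,y)$ has law $\Bet(1-x,x+y)$, and the diversity has finite moments of all orders.

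\subsection{Stable looptrees and stable trees}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
For looptrees, $X_0,X_1,X_2$ have law $\Bet(a,1)$ and $X_3$ has law $\Bet(1-2a,3a)$. A size-biased pick $B$ from $(P_j)$ has law $\Bet(a,2-3a)$. Hence
\begin{equation}\label{one}
\begin{split}
\E\sum_{i\preceq J}\cR_i^a&=\E X_0^a+2\,\E X_1^{1+a}+\E X_3^{1+a}\,\E B^a\\
&=\frac12+\frac{2a}{1+2a}+\frac{1-2a}{2(1+2a)}=1 .
\end{split}
\end{equation}
So $\alpha\gamma=a$, that is, $\gamma=\beta-1$.

For stable trees, a size-biased weight $B$ is the product of independent $\Bet(1-\alpha,2\alpha)$ and $\Bet(\alpha,1-2\alpha)$ variables, the second being $1$ if $\beta=2$. So $B$ has law $\Bet(\alpha,1)$. The root and $J$ are two conditionally independent size-biased picks, counted once if they coincide. Therefore
\[
m(s)=2\,\E B^{\alpha s}-\E B^{1+\alpha s}=\frac2{1+s}-\frac1{1+s+\ell},
\]
and solving $m(\gamma)=1$ gives the stated value.

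In both models $\gamma<1$ and \eqref{H1} holds. Condition \eqref{M} holds because $\Gamma$ is a star, and \eqref{NL} holds because $\cR_\emptyset$ has a density. The beta laws above give $\E\sum_i\cR_i|\log\cR_i|<\infty$. The block is a circle or a segment whose length has moments of all orders. The classical objects are compact, so they equal $\aleph_0$ by Theorem \ref{thm:geo}(i). The remaining statements follow from Theorems \ref{thm:exist} to \ref{thm:geo}.
\end{proof}

\subsection{Gluing at a branchpoint}

\begin{proof}[Proof of Corollary \ref{cor:branch}]
Here $\alpha=a$, so \eqref{one} says that $m(1)=1$. This includes $\beta=2$, where the last term of \eqref{one} is absent. Thus $\gamma=1$, and Theorem \ref{thm:dom}(ii) applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS} E. A\"id\'ekon, Y. Hu and Z. Shi. Boundedness of discounted tree sums. arXiv:2409.01048.

\bibitem{AG} M. Albenque and C. Goldschmidt. The Brownian continuum random tree as the unique solution to a fixed point equation. \emph{Electron. Commun. Probab.} 20, 2015.

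\bibitem{Al91} D. Aldous. The continuum random tree I. \emph{Ann. Probab.} 19, 1991.

\bibitem{Al94} D. Aldous. Recursive self-similarity for random trees, random triangulations and Brownian excursion. \emph{Ann. Probab.} 22, 1994.

\bibitem{AB} D. Aldous and A. Bandyopadhyay. A survey of max-type recursive distributional equations. \emph{Ann. Appl. Probab.} 15, 2005.

\bibitem{ABM} G. Alsmeyer, J. D. Biggins and M. Meiners. The functional equation of the smoothing transform. \emph{Ann. Probab.} 40, 2012.

\bibitem{AM} G. Alsmeyer and M. Meiners. Fixed points of inhomogeneous smoothing transforms. \emph{J. Difference Equ. Appl.} 18, 2012. Numbering as in arXiv:1007.4509.

\bibitem{BLM} F. Bassetti, L. Ladelli and D. Matthes. Central limit theorem for a class of one-dimensional kinetic equations. \emph{Probab. Theory Related Fields} 150, 2011.

\bibitem{Big} J. D. Biggins. Martingale convergence in the branching random walk. \emph{J. Appl. Probab.} 14, 1977.

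\bibitem{Bin} N. H. Bingham. Tauberian theorems and the central limit theorem. \emph{Ann. Probab.} 9, 1981.

\bibitem{Br} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \emph{Mem. Amer. Math. Soc.} 44(285), 1983.

\bibitem{BS} N. Broutin and H. Sulzbach. Self-similar real trees defined as fixed points and their geometric properties. \emph{Electron. J. Probab.} 26, 2021.

\bibitem{CRW} N. Chee, F. Rembart and M. Winkel. A recursive distribution equation for the stable tree. arXiv:1812.08636.

\bibitem{CK} N. Curien and I. Kortchemski. Random stable looptrees. \emph{Electron. J. Probab.} 19, 2014.

\bibitem{DLG} T. Duquesne and J.-F. Le Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281, 2002.

\bibitem{DL} R. Durrett and T. M. Liggett. Fixed points of the smoothing transformation. \emph{Z. Wahrsch. Verw. Gebiete} 64, 1983.

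\bibitem{GR} E. Gabetta and E. Regazzini. Complete characterization of convergence to equilibrium for an inelastic Kac model. \emph{J. Stat. Phys.} 147, 2012.

\bibitem{GPW} A. Greven, P. Pfaffelhuber and A. Winter. Convergence in distribution of random metric measure spaces ($\Lambda$-coalescent measure trees). \emph{Probab. Theory Related Fields} 145, 2009.

\bibitem{HPW} B. Haas, J. Pitman and M. Winkel. Spinal partitions and invariance under re-rooting of continuum random trees. \emph{Ann. Probab.} 37, 2009.

\bibitem{Iz} L. Iziquel. Self-similar random structures defined as fixed points of distributional equations. arXiv:2204.10781.

\bibitem{JO} P. R. Jelenkovi\'c and M. Olvera-Cravioto. Implicit renewal theory and power tails on trees. \emph{Adv. Appl. Probab.} 44, 2012. arXiv:1006.3295.

\bibitem{Liu} Q. Liu. Fixed points of a generalized smoothing transformation and applications to the branching random walk. \emph{Adv. Appl. Probab.} 30, 1998.

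\bibitem{RW} F. Rembart and M. Winkel. Recursive construction of continuum random trees. \emph{Ann. Probab.} 46, 2018.

\bibitem{Se} D. S\'enizergues. Growing random graphs with a preferential attachment structure. arXiv:2002.09999.

\bibitem{SSS} D. S\'enizergues, S. \"O. Stef\'ansson and B. Stufler. Decorated stable trees. arXiv:2205.02968.

\bibitem{St} C. Stone. A local limit theorem for nonlattice multi-dimensional distribution functions. \emph{Ann. Math. Statist.} 36, 1965.

\end{thebibliography}

\end{document}
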